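\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\refstepcounter{theorem}\noindent
{\bf Remark \thetheorem} }{\medskip}
\newenvironment{example}{\refstepcounter{theorem}\noindent
{\bf Example \thetheorem} }{\medskip}
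\numberwithin{equation}{section}

\title{Conductor polynomials and indices of inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $K$ be a local field with finite residue field of characteristic $p$.
To every finite Galois representation $V$ of $K$ we attach a monic
polynomial of degree $\dim V$, unique up to an explicit congruence. It is
multiplicative in $V$, its Newton polygon gives the slopes of $V$, and its
values give the Deligne--Henniart invariants of twists of $V$. If $L/K$ is
totally ramified of degree $p^{\nu}$, we show that the polynomial of the
permutation representation determines each index of inseparability $i_j$
of $L/K$ up to an explicit bound. The case $j=0$ is the
conductor-discriminant formula. For abelian extensions we get closed
formulas in terms of the norm group. They give $i_1$ in all cases, and they
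give every $i_j$ if there is a single ramification break or if the graded
pieces of the ramification filtration have order at most $p^2$.
\end{abstract}

\section{The problem} \label{prob}

Let $K$ be a local field, of either characteristic, with finite residue
field $\Kbar$ of characteristic $p$. Write $v_K$, $\OO_K$, $\M_K$ for its
normalized valuation, valuation ring and maximal ideal, and put
$e_K=v_K(p)\le\infty$. Extensions of local fields will be finite and
separable. Throughout the paper we set
\[\kappa=1-1/p.\]

Let $L/K$ be totally ramified of degree $n=p^{\nu}>1$. For $x\in L$ let
$E_h(x)$ be the $h$th elementary symmetric function of the $n$ conjugates
of $x$. Choose a uniformizer $\pi_L$ and put $c_h=E_h(\pi_L)$. The indices
of inseparability of Fried \cite{fried} and Heiermann \cite{heier} are
\begin{equation} \label{indices}
i_j=\min_{1\le h\le n}\bigl(nv_K(c_h)-h+e_L\max\{0,v_p(h)-j\}\bigr)
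\qquad(0\le j\le\nu),
\end{equation}
where $\infty\cdot0=0$. They do not depend on $\pi_L$, and
$i_0\ge\dots\ge i_{\nu}=0$. The different of $L/K$ is $\M_L^{i_0+n-1}$.
Keating proved the following result, which led him to interpret the
remaining indices in terms of higher differents.

\begin{theorem}[{\cite[Th.\,4.6, 5.1, 5.2]{sym}}] \label{keating}
For $x\in L$ we have $v_L(E_h(x))\ge i_{v_p(h)}+hv_L(x)$. If
$|\Kbar|\ge n$, then $E_{p^j}(\M_L^r)$ generates the ideal
$\M_K^{\lceil(i_j+rp^j)/n\rceil}$.
\end{theorem}

The ordinary different can also be computed from Galois representations.
The conductor-discriminant formula says that $i_0$ is the Swan conductor of
$\Ind_{L/K}1$. For abelian $L/K$ this expresses $i_0$ in terms of the norm
group. We would like to have such a formula for the higher differents.

The Hasse--Herbrand functions $\phi=\phi_{L/K}$ and $\psi=\phi^{-1}$ give a
small part of the answer. By \cite[Cor.\,6.11]{heier} we have
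$n\phi(x)=\min_j(i_j+p^jx)$. Therefore
\begin{equation} \label{rho}
\rho_j=\max_{s\ge0}\,(ns-p^j\psi(s))
\end{equation}
is the height above $p^j$ of the lower convex hull of the points
$(p^j,i_j)$. The maximum is attained at an upper ramification break. We
have $i_j\ge\rho_j$, with equality at the vertices of the hull, but the
other indices are not determined by $\psi$.

The problem of finding the indices of an abelian extension from its norm
group was raised in \cite{elem}. That paper treats extensions with one
break. It gives a recursive algorithm in characteristic $p$, and formulas
in special cases, some of which carry over to characteristic 0. One can
also construct an Eisenstein polynomial from the norm group with the
algorithm of Monge \cite{monge} and then apply (\ref{indices}). We know of
no earlier general formula, even for $i_1$.

Our approach is to replace the Swan conductor by a polynomial. In
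Theorem~\ref{exist} we attach to each Galois representation $V$ a monic
{\em conductor polynomial} $P_V\in K[T]$ of degree $\dim V$, in such a way
that $P_{V\oplus W}=P_VP_W$. Write $P_{\Ind_{L/K}1}=\sum A_kT^k$. The
formula we are after is
\begin{equation} \label{goal}
i_j=p^jv_K(A_{n/p^j}/A_1),
\end{equation}
and we prove three versions of it.
\begin{enumerate}
\item For every $L/K$, Galois or not, the two sides of (\ref{goal}) agree
after truncation at $\rho_j+\kappa p^ju$, where $u$ is the smallest break
(Theorem~\ref{general}).
\item For abelian $L/K$ we use an additive polynomial built from the
characters of $K^{\times}/\N_{L/K}(L^{\times})$, and the truncation moves
up to $\rho_{j-1}$ (Theorem~\ref{abelian}). This always determines $i_1$.
It determines all the indices if, for instance, $|\Kbar|\le p^2$ or
$\Gal(L/K)$ is generated by two elements.
\item For abelian $L/K$ with one break we get a formula for all the indices
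with no truncation, and an Eisenstein polynomial for $L$ as well
(Theorem~\ref{onebreak}).
\end{enumerate}
We do not obtain a closed formula for every index when there are several
breaks and some graded piece has rank at least 3. Example~\ref{sharp} shows
that the data used in the second version cannot give such a formula.

Sections \ref{gauges} and \ref{constants} contain preliminary results, and
we claim no novelty for their methods. The use of the truncated
exponential, the invariant $\gamma(V)$, and the study of twisted local
constants by Brauer induction come from Deligne and Henniart \cite{dh};
the thesis \cite{volf} concerns the same subject. The gauges of
section~\ref{gauges} have the same precision as the refined Swan conductors
of \cite{kls}. Lemma~\ref{step} is a form of a computation of Dwork and
Langlands, whose work is presented in \cite{ueda}. In section~\ref{poly} we
construct the conductor polynomial. In section~\ref{base} we use
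Theorem~\ref{keating} to relate the indices to base change of gauges. The
formulas are proved in sections \ref{formulas} and \ref{one}.

\section{Gauges} \label{gauges}

A representation of $K$ will mean a continuous complex representation of
the absolute Galois group $G_K$. Characters of $K^{\times}$ have finite
order. We identify them with representations of dimension 1, letting
uniformizers correspond to geometric Frobenius elements. For an extension
$M/K$ we write $V_M$ for the restriction of $V$; thus
$\eta_M=\eta\circ\N_{M/K}$ for a character $\eta$.

The slope of an irreducible representation is the largest $s>0$ such that
the ramification group $G_K^s$ acts nontrivially, or 0 if there is no such
$s$. A representation $V$ has $\dim V$ slopes, counted with multiplicity,
and their sum is the Swan conductor $\sw(V)$. For real $s>0$ put
$U_K^s=\{1+y:v_K(y)\ge s\}$. We have
$G_K^s\cap G_M=G_M^{\psi_{M/K}(s)}$. Together with class field theory this
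gives
\begin{equation} \label{herb}
\sw(\eta_M)\le\psi_{M/K}(\sw(\eta)),\qquad
\N_{M/K}\bigl(U_M^{\psi_{M/K}(s)}\bigr)\subset U_K^s.
\end{equation}
It also shows that
\begin{equation} \label{least}
(\text{least slope of }\Ind_{M/K}W)=\phi_{M/K}(\text{least slope of }W).
\end{equation}
By convexity, $\psi_{M/K}(xs)\le x\psi_{M/K}(s)$ for $0\le x\le1$.

Fix a nontrivial additive character $\Psi$ of $K$ and set
$\Psi_M=\Psi\circ\Tr_{M/K}$. Let $\delta_M$ be the integer such that
$\Psi_M$ is trivial on $\M_M^{1-\delta_M}$ but not on $\M_M^{-\delta_M}$.
If $M/K$ has ramification index $e$ and different $\M_M^d$, then
$\delta_M=e\delta_K+d-e+1$. Define the {\em level} of $y$ over $M$ to be
\[\lambda_M(y)=-v_M(y)-\delta_M.\]
Let $\E(y)=\sum_{k<p}y^k/k!$ and $\LL(1+y)=\sum_{0<k<p}(-1)^{k-1}y^k/k$.
These satisfy the usual identities for $\exp$ and $\log$ modulo terms of
degree $\ge p$ with coefficients in $\Z_{(p)}$.

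Let $s>0$ and let $\eta$ be a character with $\sw(\eta)\le s$. An
{\em $s$-gauge} of $\eta$ is an element $\alpha\in K$ such that
\[\eta(\E(y))=\Psi(\alpha y)\quad\text{whenever }v_K(y)>s/p.\]
When $s=\sw(\eta)$ we simply call $\alpha$ a gauge of $\eta$.

\begin{lemma} \label{basic}
(a) An $s$-gauge of $\eta$ exists and is unique modulo elements of level
$\le s/p$. It has level $\le s$, with equality if and only if
$\sw(\eta)=s$. Every element of level $\le s$ is an $s$-gauge of some
character. \\[.2cm]
(b) If $K'/K$ is tame with ramification index $e$, then an $s$-gauge of
$\eta$ is an $es$-gauge of $\eta_{K'}$.
\end{lemma}

\proof The map $\E$ induces an isomorphism from
$\{v_K>s/p\}/\{v_K>s\}$ to the corresponding subquotient of $K^{\times}$.
So (a) follows from additive duality. For $y\in K'$ with $v_K(y)>s/p$ we
have $\N_{K'/K}\E(y)\equiv\E(\Tr_{K'/K}y)$ modulo elements with $v_K>s$.
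This gives (b). \qed

Replacing $\Psi(y)$ by $\Psi(cy)$ divides every gauge by $c$. The
statements of Lemma~\ref{step}, Proposition~\ref{induce} and
Lemma~\ref{approx} are compatible with this rescaling, so in their proofs
we assume $\delta_K=0$.

By a {\em step} we mean a totally ramified cyclic extension $M/K$ of degree
$p$. Let $b$ be its break, and write $\N,\Tr$ for its norm and trace. Then
$\kappa b\le e_K$, $\delta_M=p\delta_K+(p-1)b$, and
\begin{equation} \label{trace}
\psi_{M/K}(s)=\max\{s,\,ps-(p-1)b\},\qquad
v_K(\Tr\,y)\ge\frac{v_M(y)+(p-1)b}{p}
\end{equation}
(see \cite[IV, V\,\S3]{cl}). A {\em character of the step} is a nontrivial
character $\eta_0$ of $K^{\times}/\N(M^{\times})$. It satisfies
$\sw(\eta_0)=b$, so $K^{\times}=\N(M^{\times})U_K^b$.

\begin{lemma} \label{step}
Let $\alpha_0$ be a gauge of $\eta_0$ and let $\alpha$ be an $s$-gauge of
$\eta$. Choose $z\in M$ with $\N z\in(\alpha/\alpha_0)U_K^b$. Then
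$\alpha-\alpha_0z$ is a $\psi_{M/K}(s)$-gauge of $\eta_M$. Furthermore,
$\lambda_M(\alpha)\le ps-(p-1)b$ and $\lambda_M(\alpha_0z)\le s$.
\end{lemma}

\proof The last assertion follows from $v_K(\alpha)\ge-s$ and
$v_M(z)\ge b-s$. Put $s'=\psi_{M/K}(s)$ and let $x\in M$ satisfy
$v_M(x)>s'/p$. The symmetric polynomial
\[\E(X_1)\cdots\E(X_p)-\E(X_1+\dots+X_p+X_1\cdots X_p)\]
has no terms of degree $<p$. The coefficient of $(X_1\cdots X_p)^k$ in it
is $k!^{-p}-k!^{-1}$ for $k<p$ and 0 for $k\ge p$, so it is divisible by
$p$. All other monomials are permuted freely by cyclic shifts. Hence
$\N\E(x)-\E(\Tr\,x+\N x)$ is the trace of an element with $v_M>s'$. By
(\ref{trace}) it has $v_K>s$. Both $\Tr\,x$ and $\N x$ have $v_K>s/p$, so
\[\eta_M(\E(x))=\Psi(\alpha\Tr\,x+\alpha\N x).\]
Applying this to $\eta_0$ gives $\Psi(\alpha_0\N y)=\Psi(-\alpha_0\Tr\,y)$
for $v_M(y)>b/p$. We may take $y=zx$, since $b-s+s'/p\ge b/p$. The same
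inequality shows that $\alpha\N x-\alpha_0\N(zx)\in\M_K$. Therefore
$\eta_M(\E(x))=\Psi_M((\alpha-\alpha_0z)x)$. \qed

\section{Twists of local constants} \label{constants}

Let $\varepsilon(V)$ be the local constant of Langlands and Deligne
\cite{del}, formed with $\Psi$ and a Haar measure $dx$. We use three of its
properties. It is multiplicative in $V$. It is invariant under induction of
virtual representations of dimension 0. For a character $\chi$ with
$\sw(\chi)=m>0$ it equals $\int_{\lambda_K(x)=m}\chi(x)^{-1}\Psi(x)\,dx$.

\begin{lemma} \label{gauss}
Let $\chi$ have conductor $\sw(\chi)=m>0$ and gauge $\alpha$. Let $\beta$
be an $s$-gauge of $\eta$, where $s<\kappa m$. Then
\[\frac{\varepsilon(\chi\eta)}{\varepsilon(\chi)}=\eta(\alpha)^{-1}\,
\Psi\left(\sum_{k=2}^{p-1}\frac{(-1)^{k-1}}{k(k-1)}\,
\alpha^{1-k}\beta^k\right).\]
\end{lemma}

\proof For $v_K(y)>m/2$ we have $\chi(1+y)=\Psi(\alpha y)$. Averaging the
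integrand over multiplication by these elements $1+y$ shows that only
$x\in\alpha U_K^{m/2}$ contribute to $\varepsilon(\chi)$. If $p=2$, then
$\eta$ is trivial on $U_K^{m/2}$ and $\alpha$ is a gauge of $\chi\eta$, so
the lemma follows. If $p>2$, the substitution $x=\alpha\E(y)$ gives
\[\varepsilon(\chi)=\chi(\alpha)^{-1}\Psi(\alpha)\,|\alpha|
\int_{v_K(y)\ge m/2}\Psi(\alpha y^2/2)\,dy.\]
The character $\chi\eta$ has gauge $\alpha+\beta=\alpha(1+z)$, where
$v_K(z)>m/p$. Replacing $\alpha$ by $\alpha+\beta$ does not change the last
integral. So the ratio is
\[\eta(\alpha)^{-1}(\chi\eta)(1+z)^{-1}\Psi(\alpha z)
=\eta(\alpha)^{-1}\Psi\bigl(\alpha z-\alpha(1+z)\LL(1+z)\bigr).\]
Now expand, noting that $\alpha z^p$ has negative level. \qed

We will need to compare coefficients in functions of the form
\begin{equation} \label{form}
a\longmapsto\xi^a\prod_{k=2}^{p-1}\zeta_k^{a^k}\qquad(a\in\Z),
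\end{equation}
where the $\zeta_k$ are roots of unity of $p$-power order. Such a function
determines $\xi$ and the $\zeta_k$. Indeed, if it is identically 1, then
$\xi$ has $p$-power order too, and the matrix $(a^k)_{1\le a,k<p}$ is
invertible over $\Z_p$.

\begin{prop} \label{gamma}
Let $s>0$ and let all slopes of $V$ be $\ge s$. Then $V$ is a $\Z$-linear
combination $\sum n_i\Ind_{M_i/K}\chi_i$, where the $\chi_i$ are characters
with $\sw(\chi_i)\ge\psi_{M_i/K}(s)$. Let $\alpha_i$ be a gauge of
$\chi_i$. Then the class of
\[\gamma(V)=\prod_i\N_{M_i/K}(\alpha_i)^{n_i}\]
modulo $U_K^{\kappa s}$ is independent of all choices. If
$\sw(\eta)<\kappa s$, then $\varepsilon(V\otimes\eta^a)/\varepsilon(V)$ has
the form (\ref{form}), with $\xi=\eta(\gamma(V))^{-1}$.
\end{prop}

\proof For the first claim we may assume that $V$ is a faithful irreducible
representation of a finite Galois group. Let $A$ be the last nontrivial
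ramification group; it is abelian and normal. By Clifford theory $V$ is
induced from a representation $V'$ of a subgroup $H\supset A$, with $A$
acting on $V'$ by a nontrivial character $\tau$. Use Brauer's theorem to
write the trivial representation of $H/A$ in terms of characters induced
from nilpotent subgroups $H_i/A$, and tensor with $V'$. Each group
$H_i/\ker\tau$ is nilpotent, and $A/\ker\tau$ is central in it. Its
irreducible representations are induced from characters of subgroups which
contain the center. Hence we may take each $\chi_i$ to extend $\tau$, and
the bound on $\sw(\chi_i)$ follows.

Suppose $\sw(\eta)<\kappa s$. By (\ref{herb}) and convexity we have
$\sw(\eta_{M_i})<\kappa\,\sw(\chi_i)$. Inductivity gives
\[\frac{\varepsilon(V\otimes\eta^a)}{\varepsilon(V)}
=\prod_i\left(\frac{\varepsilon(\chi_i\eta_{M_i}^a)}
{\varepsilon(\chi_i)}\right)^{n_i}.\]
So the last claim follows from Lemma~\ref{gauss}. Thus $\eta(\gamma(V))$ is
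independent of the choices. The characters $\eta$ in question separate the
points of $K^{\times}/U_K^{\kappa s}$. \qed

To the precision given in the proposition, the definition of $\gamma$
implies
\begin{gather} \label{rules}
\gamma(V\oplus V')=\gamma(V)\gamma(V'),\qquad
\gamma(\Ind_{M/K}W)=\N_{M/K}(\gamma(W)), \\ \label{valgamma}
v_K(\gamma(V))=-\sw(V)-\delta_K\dim V.
\end{gather}
For tame $K'/K$ we also have $\gamma(V_{K'})=\gamma(V)$, by Mackey's
formula and Lemma~\ref{basic}(b).

\section{The conductor polynomial} \label{poly}

A {\em test} for $V$ is a quadruple $(K',s,\eta,\alpha)$, where $K'/K$ is
tame, $\alpha$ is an $s$-gauge of a character $\eta$ of $K'^{\times}$, and
all slopes of $V_{K'}\otimes\eta$ are $\ge s$. Say that $P\in K[T]$ is a
{\em conductor polynomial} for $V$ if
\begin{equation} \label{defP}
\gamma(V_{K'}\otimes\eta)\in P(\alpha)\,U_{K'}^{\kappa s}
\end{equation}
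for every test. Such a $P$ is also a conductor polynomial for $V_{K'}$
whenever $K'/K$ is tame. For $s>0$ define the Gauss valuation
\[w_s\Bigl(\sum A_kT^k\Bigr)=\min_k\,\bigl(v_K(A_k)-k(s+\delta_K)\bigr).\]

\begin{lemma} \label{unique}
Let $V$ have slopes $r_1,\dots,r_d$ and conductor polynomial $P$. \\[.2cm]
(a) For $s>0$ we have $w_s(P)=-\sum_i\max\{r_i,s\}-d\delta_K$. For every
test $(K,s,\eta,\alpha)$ we have $v_K(P(\alpha))=w_s(P)$. \\[.2cm]
(b) A polynomial $P'\in K[T]$ is a conductor polynomial for $V$ if and only
if $w_s(P'-P)\ge w_s(P)+\kappa s$ for all $s>0$.
\end{lemma}

\proof Let $(K',es,\eta,\alpha)$ be a test, where $e$ is the ramification
index of $K'/K$. The slopes of $V_{K'}\otimes\eta$ are $e\max\{r_i,s\}$. So
(\ref{valgamma}) gives $v_K(P(\alpha))=-\sum_i\max\{r_i,s\}-d\delta_K$.

Now let $s\in\Z_{(p)}$ be positive, and choose $K'$ with $es\in\Z$ and with
large residue field. The elements $\alpha\in K'$ of level $es$ fall into
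$|\Kbar'|-1$ classes modulo elements of lower level. Different classes give
characters $\eta$ with different restrictions to $G_{K'}^{es}$. We get a
test unless the restriction of $\eta^{-1}$ occurs in $V$, which excludes at
most $d$ classes. For any polynomial $R\ne0$ we have
$v_K(R(\alpha))=w_s(R)$ outside at most $\deg R$ classes. Taking $R=P$ and
$R=P'-P$, and using continuity in $s$, we get (a) and the necessity in (b).
The sufficiency follows from (a). \qed

For a polynomial $Q$ define $Q^{[k]}$ by $Q(T+Y)=\sum_kQ^{[k]}(T)Y^k$.

\begin{prop} \label{induce}
Let $M/K$ be a step and let $\alpha_0$ be a gauge of one of its characters.
Let $W$ be a representation of $M$ with conductor polynomial $Q$. Then
\[P(T)=\sum_{k\ge0}\N_{M/K}\bigl(Q^{[k]}\bigr)(T)\cdot
\bigl((-1)^p\alpha_0^{p-1}T\bigr)^k\]
is a conductor polynomial for $V=\Ind_{M/K}W$. If $Q$ is monic of degree
$d$, then $P$ is monic of degree $pd$.
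\end{prop}

\proof The second claim is clear. By Lemma~\ref{basic}(b) the hypotheses
are preserved by tame base change, so it is enough to consider a test
$(K,s,\eta,\alpha)$. Let $s'=\psi_{M/K}(s)$ and let $z$ be as in
Lemma~\ref{step}. By that lemma and (\ref{least}),
$(M,s',\eta_M,\alpha-\alpha_0z)$ is a test for $W$. Since
$\N(U_M^{\kappa s'})\subset U_K^{\kappa s}$, we deduce from (\ref{rules})
that
\[\gamma(V\otimes\eta)\in\N\Bigl(\sum_ky_k\Bigr)U_K^{\kappa s},
\qquad y_k=Q^{[k]}(\alpha)(-\alpha_0z)^k.\]
Put $\mu=w_{s'}(Q)$, computed over $M$. By Lemma~\ref{unique}(a) we have
$v_M(\sum y_k)=\mu$. The bounds on levels in Lemma~\ref{step} give
$v_M(y_k)\ge\mu+k(s'-s)$.

Let $\sigma$ generate $\Gal(M/K)$. The difference
$\N(\sum y_k)-\sum\N(y_k)$ is a sum of traces of products
$\prod_{i=0}^{p-1}\sigma^i(y_{k_i})$ in which the $k_i$ are not all equal.
Such a product has $v_M\ge p\mu+s'-s$. By (\ref{trace}) its trace has
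\[v_K\ge\mu+\frac{s'-s+(p-1)b}{p}\ge\mu+\kappa s.\]
Next, $\N(y_k)=\N(Q^{[k]})(\alpha)\cdot((-\alpha_0)^p\N z)^k$. Replacing
$\N z$ by $\alpha/\alpha_0$ changes this by an element of valuation at
least $\mu+s'-s+b\ge\mu+s$. Hence $\N(\sum y_k)-P(\alpha)$ has valuation
$\ge\mu+\kappa s$, which proves (\ref{defP}). \qed

\begin{theorem} \label{exist}
Every representation $V$ of $K$ has a conductor polynomial $P_V$, which is
unique up to the congruence in Lemma~\ref{unique}(b). It is monic of degree
$\dim V$. The positive levels of its roots are the positive slopes of $V$,
with multiplicities. The product $P_VP_{V'}$ is a conductor polynomial for
$V\oplus V'$.
\end{theorem}

\proof The last claim follows from (\ref{rules}), since a test for
$V\oplus V'$ is a test for both summands. The claim about roots follows
from Lemma~\ref{unique}(a). Letting $s\to\infty$ in Lemma~\ref{unique}(b)
shows that two conductor polynomials differ by a polynomial of degree
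$<\dim V$. It remains to construct a monic one of degree $\dim V$.

Suppose $V=\chi$ is a character. Let $\beta$ be a gauge of $\chi$, or let
$\beta=0$ if $\chi$ is tame. For any test, $\alpha+\beta$ is a gauge of
$\chi_{K'}\eta$, and this character has conductor $\ge s$. Hence $T+\beta$
is a conductor polynomial.

In general, let $V$ factor through a finite Galois group, and let $K_1$ be
the fixed field of the wild inertia subgroup. Then $K_1/K$ is tame and
Galois, and $V_{K_1}$ factors through a totally ramified $p$-extension.
Each irreducible constituent of $V_{K_1}$ is therefore induced from a
character through a tower of steps. By Proposition~\ref{induce}, $V_{K_1}$
has a monic conductor polynomial $P_1$ of degree $\dim V$.

By transport of structure $\sigma(P_1)$ is also a conductor polynomial for
$V_{K_1}$, for every $\sigma\in\Gal(K_1/K)$. Since $K_1/K$ is tame there is
$x\in\OO_{K_1}$ with trace 1. Put $P=\sum_{\sigma}\sigma(xP_1)\in K[T]$.
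Then $P$ is monic, and
$P-P_1=\sum_{\sigma}\sigma(x)(\sigma(P_1)-P_1)$. By Lemma~\ref{unique}(b),
$P$ is a conductor polynomial for $V_{K_1}$. A test for $V$ over $K'$ gives
a test over $K'K_1$ with the same $\alpha$ and the same $\gamma$. So
(\ref{defP}) holds over $K'K_1$, and hence over $K'$. \qed

The conductor polynomial extends Lemma~\ref{gauss} to all dimensions.

\begin{cor}
Let all slopes of $V$ be $\ge r>0$. Write $P_V=\prod_i(T+\beta_i)$ and put
$S_k=\sum_i\beta_i^{-k}$. If $\beta$ is an $s$-gauge of $\eta$, where
$s<\kappa r$, then
\[\frac{\varepsilon(V\otimes\eta)}{\varepsilon(V)}=\eta(P_V(0))^{-1}\,
\Psi\left(\sum_{k=2}^{p-1}\frac{(-1)^{k-1}}{k(k-1)}\,
S_{k-1}\beta^k\right).\]
\end{cor}

\proof For $m\in\Z$ the quadruple $(K,r,\eta^m,m\beta)$ is a test. Write
$\varepsilon(V\otimes\eta^a)/\varepsilon(V)$ in the form (\ref{form}); then
$\xi=\eta(P_V(0))^{-1}$. Apply Proposition~\ref{gamma} to $V\otimes\eta^m$
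and compare linear coefficients. We get
\[\prod_{k=2}^{p-1}\zeta_k^{km^{k-1}}
=\eta\Bigl(\prod_i(1+m\beta/\beta_i)\Bigr)^{-1}
=\Psi\left(\sum_{k=1}^{p-2}\frac{(-1)^k}{k}S_k\beta^{k+1}m^k\right).\]
The second equality holds because
$v_K(\beta/\beta_i)\ge r-s>s/(p-1)$. Comparing coefficients of the powers
of $m$ determines the $\zeta_k$. \qed

\begin{remark}
For a character of a step $M/K$, or more generally a character of
$M^{\times}$, with gauge $\beta$, Proposition~\ref{induce} gives
$\N_{M/K}(T+\beta)+(-1)^p\alpha_0^{p-1}T$ for the representation induced
from $M$. Corrections of this kind to the characteristic polynomial occur
in the work of Kutzko \cite{kutzko} and M{\oe}glin \cite{moeglin} on the
local Langlands correspondence in dimension $p$. The Gauss sums of
\cite{bf} suggest that in general $P_V$ agrees, with $1/2$ in place of
$\kappa$, with $\det(T+\beta)$ for a stratum element $\beta$ of the
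representation corresponding to $V$. We neither use nor prove this.
\end{remark}

\section{Base change} \label{base}

Let $\Omega$ be the completion of an algebraic closure of $K$ and let
$\Omega^{\flat}$ be its tilt \cite[\S3]{scholze}. This is a complete
algebraically closed valued field of characteristic $p$. There is a
multiplicative surjection $a\mapsto a^{\sharp}$ from $\Omega^{\flat}$ to
$\Omega$ which preserves valuations and satisfies
\begin{equation} \label{tilt}
v_K\bigl((a+a')^{\sharp}-a^{\sharp}-a'^{\sharp}\bigr)
\ge e_K+\min\{v_K(a),v_K(a')\}.
\end{equation}
In characteristic $p$ we take $\Omega^{\flat}=\Omega$ and $a^{\sharp}=a$.
Suppose $a,a'$ have valuation $\ge\mu$, and let $\epsilon\le e_K$. Then by
(\ref{tilt}),
\begin{equation} \label{transfer}
v_K(a-a')\ge\mu+\epsilon\iff v_K(a^{\sharp}-a'^{\sharp})\ge\mu+\epsilon.
\end{equation}
Let $\eta$ be a character of $M^{\times}$ with $s$-gauge $\alpha$. Say that
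$a\in\Omega^{\flat}$ is an {\em approximate $s$-gauge} of $\eta$ if
$\lambda_M(a^{\sharp}-\alpha)\le\max\{s/p,\,s-e_M\}$. This does not depend
on the choice of $\alpha$.

\begin{lemma} \label{approx}
Let $M/K$ be a step and let $a_0$ be an approximate gauge of one of its
characters. If $a$ is an approximate $s$-gauge of $\eta$, then
$a-a_0^{\kappa}a^{1/p}$ is an approximate $\psi_{M/K}(s)$-gauge of
$\eta_M$.
\end{lemma}

\proof Use the notation of Lemma~\ref{step}, and put $s'=\psi_{M/K}(s)$ and
$\tau=\max\{s'/p,s'-e_M\}$. First,
\[\lambda_M(a^{\sharp}-\alpha)\le\max\{s,ps-e_M\}-(p-1)b\le\tau.\]
Put $y=(a/a_0)^{1/p}$ and $\epsilon=\kappa\min\{s,b\}\le e_K$. Modulo
elements with $v_K\ge b-s+\epsilon$ we have
\[(y^p)^{\sharp}\equiv\alpha/\alpha_0\equiv\N z\equiv z^p.\]
The last congruence follows by applying Theorem~\ref{keating} to the
coefficients of the characteristic polynomial of $z$. Lift $z$ to
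$\Omega^{\flat}$, take $p$th roots there, and use (\ref{transfer}) twice.
This gives $v_K(y^{\sharp}-z)\ge(b-s+\epsilon)/p$. Hence
\[\lambda_M\bigl((a_0y)^{\sharp}-\alpha_0z\bigr)\le s-\epsilon=s'/p.\]
Finally, $a$ and $a_0y$ both have level $\le s'$ over $M$. So by
(\ref{tilt}), $(a-a_0y)^{\sharp}$ and $a^{\sharp}-(a_0y)^{\sharp}$ differ
by an element of level $\le s'-e_M$. Now apply Lemma~\ref{step}. \qed

{\em For the rest of the paper we assume $\delta_K=0$.} Let $L/K$ be as in
section~\ref{prob}, so that $\delta_L=i_0$. Let $u$ and $u'$ be its
smallest and largest upper breaks. We have $i_0\le i_j+je_L$, and
$(p^j-1)\psi(u')=i_0-i_j$ for some $j\ge1$. We also have $\psi(u)=u$.
Therefore
\begin{equation} \label{bounds}
\psi(u')\le e_L,\qquad\kappa nu\le\rho_{\nu-1}\le i_{\nu-1}\le e_L.
\end{equation}
A tame base change with ramification index $e$ multiplies every $i_j$ by
$e$. This is clear for unramified extensions, and the general case reduces
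to \cite[Lemma~2.9]{towers}. It also multiplies valuations, levels, breaks
and the $\rho_j$ by $e$.

Suppose that there is a tower of steps
$K=L_0\subset\dots\subset L_{\nu}=L$. Let $b_k$ be an approximate gauge of
a character of the step $L_k/L_{k-1}$. Set
$\Theta_k(T)=T-b_k^{\kappa}T^{1/p}$ and
\[\Theta(T)=\Theta_{\nu}\circ\dots\circ\Theta_1(T)
=\sum_{j=0}^{\nu}\theta_jT^{1/p^j},\qquad
\iota_j=p^j(v_L(\theta_j)+i_0).\]
By Lemma~\ref{approx}, $\Theta$ carries an approximate $s$-gauge of $\eta$
to an approximate $\psi(s)$-gauge of $\eta_L$. Each of the two terms of
$\Theta_k$ carries level $\le s$ to level $\le\psi_{L_k/L_{k-1}}(s)$. Hence
each term of $\Theta$ carries level $\le s$ to level $\le\psi(s)$. By
Lemma~\ref{basic}(b) the same $\Theta$ may be used after tame base change.

\begin{prop} \label{key}
For $1\le j\le\nu$ we have
$\min\{i_j,\rho_{j-1}\}=\min\{\iota_j,\rho_{j-1}\}$.
\end{prop}

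\proof Let $r,s\in\Z_{(p)}$ satisfy $0<s\le u'$ and $r>\psi(s)/p$. By
(\ref{rho}) the numbers $ns-p^jr$ are dense in $(-\infty,\rho_{j-1})$. So
it suffices to prove
\begin{equation} \label{iff}
i_j>ns-p^jr\iff\iota_j>ns-p^jr.
\end{equation}
After a tame base change we may assume that $r,s\in\Z$ and that
$q=|\Kbar|>np^2$. For $x\in\M_L^r$ put
\[F(x)=\LL\bigl(\N_{L/K}\E(x)\bigr),\qquad
F_j(x)=\sum_{\omega^{q-1}=1}\omega^{-p^j}F(\omega x).\]
We show that each side of (\ref{iff}) is equivalent to
$F_j(\M_L^r)\subset\M_K^{s+1}$.

The expression $F(\omega x)$ is a polynomial in $\omega$ of degree less
than $q-1$, so $F_j(x)/(q-1)$ is its coefficient of $\omega^{p^j}$. Write
$\E(X)=\prod_k(1+z_kX)$. The $z_k$ are integral over $\Z_{(p)}$ and have
sum 1, and
\[\N_{L/K}\E(\omega x)=\prod_k\Bigl(1+\sum_{h=1}^n
z_k^h\omega^hE_h(x)\Bigr).\]
Thus the coefficient is the sum of $(\sum_kz_k^{p^j})E_{p^j}(x)$ and a
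$\Z_{(p)}$-linear combination of products $\prod E_{h_k}(x)$ with
$\sum h_k=p^j$ and all $h_k<p^j$. By Theorem~\ref{keating} each of these
products has
\[v_L\ge i_{j-1}+p^jr>i_{j-1}+p^{j-1}\psi(s)\ge ns.\]
Also $\sum_kz_k^{p^j}\equiv1\pmod p$. So $F_j(\M_L^r)\subset\M_K^{s+1}$ if
and only if $E_{p^j}(\M_L^r)\subset\M_K^{s+1}$. By Theorem~\ref{keating}
this is equivalent to the left side of (\ref{iff}).

For each $\alpha\in\M_K^{-s}$ choose a character $\eta$ with $s$-gauge
$\alpha$, and let $\alpha_L$ be a $\psi(s)$-gauge of $\eta_L$. Since
$r>\psi(s/p)$, (\ref{herb}) gives $v_K(\N_{L/K}\E(x)-1)>s/p$. Hence
$\Psi(\alpha F(x))=\eta_L(\E(x))=\Psi_L(\alpha_Lx)$. It follows that
\[\Psi(\alpha F_j(x))=\Psi_L(\alpha^*x),\qquad
\alpha^*=\sum_{\omega}\omega\cdot(\omega^{-p^j}\alpha)_L.\]
So $F_j(\M_L^r)\subset\M_K^{s+1}$ if and only if $\lambda_L(\alpha^*)<r$
for all $\alpha\in\M_K^{-s}$. Write $\alpha=a^{\sharp}$. By (\ref{bounds})
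we have $\psi(s)-e_L\le\psi(s)/p$. Therefore, modulo elements of level
$\le\psi(s)/p$,
\[\alpha^*\equiv\sum_{k=0}^{\nu}\sum_{\omega}\omega^{1-p^{j-k}}
\bigl(\theta_ka^{1/p^k}\bigr)^{\sharp}
=(q-1)\bigl(\theta_ja^{1/p^j}\bigr)^{\sharp}.\]
The largest level of the right side, for $\alpha\in\M_K^{-s}$, is
$(ns-\iota_j)/p^j$. Since $r>\psi(s)/p$, our condition is equivalent to the
right side of (\ref{iff}). \qed

\section{Conductor-discriminant formulas} \label{formulas}

\begin{theorem} \label{general}
Let $L/K$ be a totally ramified extension of degree $n=p^{\nu}$ with
smallest break $u$. Let $P=\sum A_kT^k$ be a conductor polynomial for
$\Ind_{L/K}1$, for instance the product of conductor polynomials for its
irreducible constituents. Then $i_0=-v_K(A_1)$, and for $1\le j\le\nu$,
\[\min\{i_j,B_j\}=\min\bigl\{p^jv_K(A_{n/p^j}/A_1),\,B_j\bigr\},\qquad
B_j=\rho_j+\kappa p^ju.\]
\end{theorem}

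\proof The statement is unaffected by tame base change. After passing to
the maximal tame subextension of the Galois closure, we may assume that
$L/K$ is a tower of steps. Let $\tilde{P}\in\Omega^{\flat}[T]$ be obtained
by lifting the coefficients of $P$. Note that $\Theta(T)^n$ is a
polynomial.

Let $(K,s,\eta,\alpha)$ be a test with $s\le u'$, and write
$\alpha=a^{\sharp}$. By (\ref{least}) we have $\sw(\eta_L)=\psi(s)$. Let
$\alpha_L$ be a gauge of $\eta_L$. Put $\mu=v_L(\alpha_L)=-\psi(s)-i_0$ and
$\epsilon=\kappa\min\{s,u\}\le e_K$. We claim that
\[\tilde{P}(a)^{\sharp}\equiv P(\alpha)\equiv\N_{L/K}(\alpha_L)
\equiv\alpha_L^n\equiv\bigl(\Theta(a)^n\bigr)^{\sharp}\]
modulo elements with $v_K\ge\mu+\epsilon$. The second congruence is
(\ref{defP}). It shows that $w_s(P)=\mu$, so the first follows from
(\ref{tilt}). The third follows from Theorem~\ref{keating} and
(\ref{bounds}), applied to the characteristic polynomial of $\alpha_L$. For
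the fourth, write $\alpha_L=a_L^{\sharp}$. By (\ref{transfer}) and
(\ref{bounds}) we have $v_L(a_L-\Theta(a))\ge\mu+\kappa\psi(s)$. Raising to
the $n$th power in $\Omega^{\flat}$ gives
$v_K(a_L^n-\Theta(a)^n)\ge\mu+\kappa\psi(s)$, and the claim follows.

The same argument applies to tests over tame extensions of $K$. As in the
proof of Lemma~\ref{unique} we deduce that
\[w_s(\tilde{P}-\Theta^n)\ge-\psi(s)-i_0+\kappa\min\{s,u\}
\qquad(0<s\le u').\]
Choose a break $s$ with $\rho_j=ns-p^j\psi(s)$ and look at the coefficient
of $T^{n/p^j}$. We get
$p^j(v_K(\tilde{A}_{n/p^j}-\theta_j^n)+i_0)\ge B_j$. Hence
\[\min\{\iota_j,B_j\}=\min\{p^j(v_K(A_{n/p^j})+i_0),\,B_j\}.\]
Since $\rho_{j-1}\ge\rho_j+\kappa p^j\psi(s)\ge B_j$,
Proposition~\ref{key} allows us to replace $\iota_j$ by $i_j$. The case
$j=\nu$ gives $v_K(A_1)=-i_0$, and the theorem follows. \qed

For abelian extensions we can work with $\Theta$ directly. Fix a
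uniformizer $\pi$ of $K$. For $y=\sum[y_m]\pi^m\in K$, with Teichm\"uller
digits $[y_m]$, set $\overline{y}=\sum y_mt^m\in\Kbar((t))$. Let $v$ be the
$t$-adic valuation. For an $\F_p$-subspace $\V\subset\Kbar((t))$ of
dimension $\nu$ define $C_k(\V)$ by
\begin{equation} \label{dickson}
T\prod_{0\ne a\in\V}\Bigl(1-\frac{T}{a}\Bigr)
=\sum_{k=0}^{\nu}C_k(\V)\,T^{p^k}.
\end{equation}
Thus $C_k(\V)$ is the elementary symmetric polynomial of degree $p^k-1$ in
the inverses of the nonzero elements of $\V$. It is a quotient of two
Dickson invariants of $\V$.

Let $L/K$ be abelian and let $X$ be the character group of
$K^{\times}/\N_{L/K}(L^{\times})$. Choose $\chi_1,\chi_2,\dots$ in
succession so that $\chi_k$ has least conductor among the elements of $X$
outside $X_{k-1}=\langle\chi_1,\dots,\chi_{k-1}\rangle$. Since
$\sw(\chi_k^p)<\sw(\chi_k)$ we have $|X_k|=p^k$. Let $\alpha_k$ be a gauge
of $\chi_k$.

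\begin{theorem} \label{abelian}
Let $L/K$ be a totally ramified abelian extension of degree $p^{\nu}$. Then
$\overline{\alpha}_1,\dots,\overline{\alpha}_{\nu}$ span an $\F_p$-space
$\V$ of dimension $\nu$. We have $i_0=v(C_{\nu}(\V))$, and for
$1\le j\le\nu$,
\[\min\{i_j,\rho_{j-1}\}=\min\{p^jv(C_{\nu-j}(\V)),\,\rho_{j-1}\}.\]
\end{theorem}

\proof Embed $\Kbar((t))$ in $\Omega^{\flat}$ so that $t^{\sharp}=\pi$. By
(\ref{tilt}), $\overline{\alpha}_k$ is an approximate gauge of $\chi_k$.
Let $L_k$ be the class field of $X_k$. Then $(\chi_k)_{L_{k-1}}$ is a
character of the step $L_k/L_{k-1}$. Its induction to $K$ is the sum of the
characters in $\chi_kX_{k-1}$, so it has least slope $\sw(\chi_k)$. By
(\ref{least}) the conductor of $(\chi_k)_{L_{k-1}}$ is
$\psi_{L_{k-1}/K}(\sw(\chi_k))$. Therefore Lemma~\ref{approx} allows us to
take
\[b_k=\Theta_{k-1}\circ\dots\circ\Theta_1(\overline{\alpha}_k).\]
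We have $b_k\ne0$ and $\Theta_k(b_k)=0$. It follows by induction that
$\overline{\alpha}_1,\dots,\overline{\alpha}_k$ are linearly independent
zeros of the additive map $\Theta_k\circ\dots\circ\Theta_1$. Since
$\Theta^n$ is monic of degree $n$ we get
$\Theta(T)^n=\prod_{a\in\V}(T-a)$. Hence
$C_{\nu-j}(\V)=(\theta_j/\theta_{\nu})^n$. Proposition~\ref{key} with
$j=\nu$ gives $\iota_{\nu}=0$, that is, $v_L(\theta_{\nu})=-i_0$. So
$p^jv(C_{\nu-j}(\V))=\iota_j$ for all $j$. Since $\iota_0=i_0$, the theorem
now follows from Proposition~\ref{key}. \qed

\begin{cor}
Let $L/K$ and $\V$ be as in Theorem~\ref{abelian}. Then
\[i_1=\min\{v(C_{\nu}(\V)),\,pv(C_{\nu-1}(\V))\}.\]
If every graded piece of the ramification filtration of $\Gal(L/K)$ has
order at most $p^2$, then
$i_j=\min\{\rho_{j-1},\,p^jv(C_{\nu-j}(\V))\}$ for $1\le j\le\nu$.
\end{cor}

\proof We have $i_1\le i_0=\rho_0$. Under the second hypothesis, one of
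$p^{j-1},p^j$ lies below a vertex of the convex hull. In either case
$i_j\le\rho_{j-1}$. \qed

\section{One break} \label{one}

Let $L/K$ be totally ramified and abelian of degree $n=p^{\nu}$, with a
single break $b$. Then $X$ is killed by $p$, each nontrivial $\chi\in X$
has conductor $b$, and $i_0=(n-1)b$. Choose the uniformizer $\pi$ in the
norm group, say $\pi=\N_{L/K}(\pi_L)=c_n$. By (\ref{bounds}) and
Theorem~\ref{keating},
\begin{equation} \label{half}
e_K\ge b/2,\qquad i_{\nu-1}\ge nb/2,\qquad v_K(c_h)>b/2\quad(0<h<n).
\end{equation}

We replace $\E$ by a form of the Artin--Hasse exponential:
\[H(T)=\exp\Bigl(-\sum_{j\ge0}(-T)^{p^j}/p^j\Bigr)\in1+T+T^2\Z_{(p)}[[T]].\]
Modulo $p$th powers, $H([\omega]T)$ is a homomorphism in
$\omega\in\Kbar$ \cite[I\,\S9]{FV}. Fix a primitive $p$th root of unity
$\zeta\in\mathbb{C}$ and let $\mathrm{tr}$ denote the trace from $\Kbar$ to
$\F_p$. For $\chi\in X$ there are unique $a_m\in\Kbar$ such that
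\[\chi\bigl(H([\omega]\pi^m)\bigr)=\zeta^{\mathrm{tr}(a_m\omega)}
\qquad(m\ge1,\ \omega\in\Kbar).\]
Put $\ahat_{\chi}=\sum_{m=1}^ba_mt^{-m}$. These elements form an
$\F_p$-space $\V$ of dimension $\nu$, whose nonzero elements have valuation
$-b$. For $0\le j<\nu$ set
\[D_j=\sum_{\substack{0<h<n\\ v_p(h)=j}}(-1)^h\,\frac{h}{p^j}\,
\overline{c}_h^{\,n/p^j}\,t^{-h/p^j},\]
and define $R_k$ by
\[R(T)=T+\overline{p}^{\,p}\,T^p-\sum_{j=0}^{\nu-1}D_jT^{n/p^j}
=\sum_{k=0}^{\nu}R_kT^{p^k}.\]
Here $\overline{p}$ is the series formed from the digits of $p\in K$.

\begin{theorem} \label{onebreak}
Let $L/K$ be a totally ramified abelian extension of degree $p^{\nu}$ with
one break $b$, and let $\V=\{\ahat_{\chi}:\chi\in X\}$. Then
$R_k\equiv C_k(\V)\pmod{t^{p^kb}}$ for all $k$, and
\[i_j=\min_{0\le k\le j}\,p^kv(C_{\nu-k}(\V))\qquad(0\le j\le\nu).\]
\end{theorem}

\proof We first show that $R(\ahat_{\chi})\in\Kbar[[t]]$ for every
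$\chi\in X$. The norm computation which follows, and the relation
(\ref{rel1}) in characteristic $p$, are essentially those of
\cite[\S\S3--4]{elem}. The new step is to sum the relations into one
additive equation.

For $y\in K$ let $\langle y\rangle$ be the constant term of
$\ahat_{\chi}\overline{y}$. If $v_K(y)>b/2$, then
$1+y\equiv\prod_mH([y_m]\pi^m)\pmod{\M_K^{b+1}}$. Hence
\begin{equation} \label{lin}
\chi(1+[\omega]y)=\zeta^{\mathrm{tr}(\omega\langle y\rangle)}
\qquad(v_K(y)>b/2).
\end{equation}

Regard $c_1,\dots,c_{n-1},\pi$ for the moment as the elementary symmetric
polynomials in variables $X_1,\dots,X_n$, and work modulo
$J=(c_1,\dots,c_{n-1})^2$. We have
\[\sum_i\log(1+X_iT)\equiv\log(1+\pi T^n)
+\sum_{0<h<n}\frac{c_hT^h}{1+\pi T^n}.\]
So $\sum_iX_i^k$ is congruent to $(-1)^{k+m}n\pi^m$ if $k=nm$, and to
$(-1)^{k+m-1}kc_h\pi^m$ if $k=h+nm$ with $0<h<n$. Let $r\ge1$ be prime to
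$p$. For $j<\nu$ write $rp^j=h_j+nm_j$ with $0<h_j<n$. Substituting these
power sums into the definition of $H$ gives
\[\prod_iH(TX_i^r)\equiv H(T^n\pi^r)\prod_{j<\nu}
\bigl(1+T^{p^j}c_{h_j}\pi^{m_j}\bigr)^{\pm r}\pmod J,\]
where the sign is $(-1)^{h_j-1}$ if $p$ is odd. This holds with
coefficients in $\Z_{(p)}$, since the quotient by $J$ is torsion-free. Now
let the $X_i$ be the conjugates of $\pi_L$ and let $T=[\omega]$. By
(\ref{half}), $J$ maps into $\M_K^{b+1}$. The left side is a norm, so it is
killed by $\chi$. Since $\omega$ is arbitrary, (\ref{lin}) gives
\begin{equation} \label{rel1}
a_r=\sum_{j<\nu}(-1)^{h_j}\,r\,\langle c_{h_j}\pi^{m_j}\rangle^{n/p^j}
\qquad(p\nmid r).
\end{equation}
Since $r\equiv h_j/p^j\pmod p$, the right side is the coefficient of
$t^{-r}$ in $\sum_jD_j\ahat_{\chi}^{\,n/p^j}$. This series has no terms
with exponent divisible by $p$.

The quotient $H(T)^p/H(T^p)$ is $\exp(pT)$ if $p$ is odd, and
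$\exp(2T-2T^2)$ if $p=2$. In both cases it is congruent to $1+pT$ modulo
$p^2T$. For $p=2$ this follows from the fact that $2^k/k!$ is congruent to
2 modulo 4 if $k$ is a power of 2, and to 0 for other $k>0$. Putting
$T=[\omega]\pi^m$ and using (\ref{half}) and (\ref{lin}), we get
$a_{pm}=-\langle p\pi^m\rangle^p$ for $m\ge1$. This is the coefficient of
$t^{-pm}$ in $-(\overline{p}\,\ahat_{\chi})^p$. Together with (\ref{rel1})
it shows that $R(\ahat_{\chi})\in\Kbar[[t]]$.

Put $\Delta_k=R_k-C_k(\V)$. Then $\Delta_0=0$, and
$\sum_{k=1}^{\nu}\Delta_kT^{p^k}$ maps $\V$ into $\Kbar[[t]]$. Let
$t^{-b}x_1,\dots,t^{-b}x_{\nu}$ be a basis of $\V$. The residues of the
$x_i$ are linearly independent over $\F_p$, so the Moore matrix
$(x_i^{p^k})_{1\le i,k\le\nu}$ is invertible over $\Kbar[[t]]$. Therefore
$v(\Delta_k)\ge p^kb$, which is the first claim.

The second claim is trivial for $j=\nu$, so let $j<\nu$. The nonzero terms
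of $D_k$ have distinct valuations, all prime to $p$. So
$p^kv(R_{\nu-k})$ is the minimum of $nv_K(c_h)-h$ over the $h$ with
$v_p(h)=k$, together with $e_L$ if $k=\nu-1$. By (\ref{half}), the terms of
(\ref{indices}) with $v_p(h)>j$ are at least $nb>i_0$, except possibly the
term $e_L$ which occurs when $j=\nu-1$. It follows that
$i_j=\min_{k\le j}p^kv(R_{\nu-k})$. Since
$p^kv(\Delta_{\nu-k})\ge nb>i_j$, we may replace each $R_{\nu-k}$ by
$C_{\nu-k}(\V)$. \qed

\begin{remark}
Let $0<h<n$, $j=v_p(h)$ and $m\le b$. The $m$th digit of $c_h$ can be read
from the coefficient of $t^{(nm-h)/p^j}$ in $C_{\nu-j}(\V)$. So the theorem
gives $c_1,\dots,c_{n-1}$ modulo $\M_K^{b+1}$ in closed form. Any monic
polynomial $g$ with these coefficients and with $c_n=\pi$ satisfies
$v_L(g(\pi_L))>n(b+1)$. By Krasner's lemma a root of $g$ generates $L$.
\end{remark}

\begin{example} \label{sharp}
Let $n=p^3$, $K=\F_n((t))$ and $\pi=t$. Choose $b,m$ prime to $p$ with
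$b/p^2<m\le b/p$. In characteristic $p$ the $a_r$ with $p\nmid r$ can be
prescribed freely. So there are extensions $L/K$ and $L'/K$ with
\[\V=\{\omega t^{-b}:\omega\in\F_n\},\qquad
\V'=\{\omega t^{-b}+\omega^pt^{-m}:\omega\in\F_n\}.\]
Their characters agree on the units $1+y$ with $v_K(y)>b/p$, so they have
the same gauges. For $\V$ the polynomial (\ref{dickson}) is
$T-t^{(n-1)b}T^n$, which gives $i_0=i_1=i_2=(n-1)b$. The polynomial
$T-t^{pb-m}T^p-t^{(n-1)b}T^n$ maps $\V'$ into $\F_n[[t]]$. By the Moore
matrix argument above, its coefficients agree with the $C_k(\V')$ modulo
$t^{p^kb}$. Hence $L'/K$ has the same $i_0$ and $i_1$ as $L/K$, but it has
$i_2=nb-p^2m<(n-1)b$. This number lies between $\rho_1=(n-p)b$ and $i_1$.
Thus gauges alone do not determine an index which exceeds the bound in
Theorem~\ref{abelian}.
\end{example}

\begin{thebibliography}{99}

\bibitem{bf} C. J. Bushnell and A. Fr\"ohlich, Non-abelian congruence Gauss
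sums and $p$-adic simple algebras, Proc.\ London Math.\ Soc.\ {\bf50}
(1985), 207--264.

\bibitem{del} P. Deligne, Les constantes des \'equations fonctionnelles des
fonctions $L$, in {\em Modular Functions of One Variable II}, Lecture Notes
in Math.\ {\bf349} (1973), 501--597.

\bibitem{dh} P. Deligne and G. Henniart, Sur la variation, par torsion, des
constantes locales d'\'equations fonctionnelles de fonctions $L$, Invent.\
Math.\ {\bf64} (1981), 89--118.

\bibitem{FV} I. B. Fesenko and S. V. Vostokov, {\em Local Fields and Their
Extensions}, 2nd ed., Amer.\ Math.\ Soc., Providence, RI, 2002.

\bibitem{fried} M. Fried, Arithmetical properties of function fields II,
The generalized Schur problem, Acta Arith.\ {\bf25} (1973/74), 225--258.

\bibitem{heier} V. Heiermann, De nouveaux invariants num\'eriques pour les
extensions totalement ramifi\'ees de corps locaux, J. Number Theory {\bf59}
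(1996), 159--202.

\bibitem{kls} K. Kato, I. Leal and T. Saito, Refined Swan conductors mod
$p$ of one-dimensional Galois representations, arXiv:1809.01324.

\bibitem{elem} K. Keating, Indices of inseparability for elementary abelian
$p$-extensions, arXiv:1205.2517.

\bibitem{towers} K. Keating, Indices of inseparability in towers of field
extensions, J. Number Theory {\bf150} (2015), 81--97; arXiv:1402.5193.

\bibitem{sym} K. Keating, Extensions of local fields and elementary
symmetric polynomials, arXiv preprint, August 2016.

\bibitem{kutzko} P. Kutzko, The Langlands conjecture for $\mathrm{GL}_2$ of
a local field, Ann.\ of Math.\ {\bf112} (1980), 381--412.

\bibitem{moeglin} C. M{\oe}glin, Sur la correspondance de
Langlands--Kazhdan, J. Math.\ Pures Appl.\ {\bf69} (1990), 175--226.

\bibitem{monge} M. Monge, A family of Eisenstein polynomials generating
totally ramified extensions, identification of extensions and construction
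of class fields, arXiv:1109.4617.

\bibitem{scholze} P. Scholze, Perfectoid spaces, Publ.\ Math.\ IH\'ES
{\bf116} (2012), 245--313.

\bibitem{cl} J.-P. Serre, {\em Corps Locaux}, Hermann, Paris, 1962.

\bibitem{ueda} F. Ueda, A local proof of Langlands's First Main Lemma for
local epsilon factors over nonarchimedean local fields, arXiv:2610.10583.

\bibitem{volf} A. C. Volf, {\em Sur le comportement, par torsion, des
constantes locales d'\'equations fonctionnelles de fonctions $L$}, thesis,
Universit\'e Paris-Sud, 1995.

\end{thebibliography}
\end{document}
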